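\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in,includefoot]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\AAA{\mathfrak{A}}
\def\SSS{\mathfrak{S}}
\def\ida{\mathfrak{a}}
\def\MM{\mathcal{M}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\SO{\mathsf{SO}}
\def\SU{\mathsf{SU}}
\def\PSL{\mathsf{PSL}}
\def\PSU{\mathsf{PSU}}
\def\Sz{\mathsf{Sz}}
\def\KG{\mathsf{K}(\gamma)}
\def\Nm{\mathsf{Nm}}

\title{Critical groups of McKay quivers and the abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}

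\begin{document}

\begin{abstract}
Benkart, Klivans and Reiner constructed a surjection from the critical group of a
finite subgroup $G$ of $\SL_n(\CC)$ onto the character group of $G$, and asked when
it is an isomorphism. When $G$ fixes no nonzero vector, the kernel is shown here to
have order at least $\lfloor n/2\rfloor$, a bound attained for every $n\ge 2$. The
surjection is an isomorphism exactly for the subgroups of $\SL_2(\CC)$ and for the
odd dihedral, tetrahedral and icosahedral subgroups of $\SO_3(\RR)$. Both results
are proven in a form valid for all finite subgroups of $\GL_n(\CC)$. Outside explicit
cyclic, dihedral and binary dihedral families, only finitely many groups have a
kernel of any given order.
\end{abstract}

\maketitle

\section{Introduction}

Chip firing on a graph gives rise to a finite abelian group, the critical group,
whose order is the number of spanning trees. Benkart, Klivans and Reiner \cite{BKR}
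found an analogue in which the graph is replaced by the McKay quiver of a faithful
representation $\gamma:G\hookrightarrow\GL_n(\CC)$ of a finite group. Let
$\chi_0=\mathbf 1_G,\chi_1,\ldots,\chi_\ell$ be the irreducible characters of $G$, and
write $\chi_\gamma\chi_i=\sum_j m_{ij}\chi_j$. The {\it McKay-Cartan matrix} is
$C=(n\delta_{ij}-m_{ij})_{1\le i,j\le\ell}$, and the {\it critical group} of $\gamma$ is
$$
\KG:=\ZZ^\ell/\mathsf{im}(C^t).
$$
Trivial summands of $\gamma$ do not affect $C$. We call $\gamma$ {\it reduced} if it
has none.

For $\gamma$ with values in $\SL_n(\CC)$, taking determinants maps $\KG$ onto
$\widehat G=\mathsf{Hom}(G,\CC^\times)$, the dual of the abelianization $G^{\mathsf{ab}}$
\cite[Thm.~1.3]{BKR}. This map is an isomorphism when $n=2$ \cite[Thm.~1.4]{BKR},
and \cite[Question~6.11]{BKR} asks for all $\gamma$ with this property. For
an arbitrary faithful $\gamma$, the same construction gives a surjection
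$$
\pi:\KG\twoheadrightarrow \widehat G/\langle\det\gamma\rangle,
$$
reviewed in Section~\ref{review-section}. Our first main result is the best possible
lower bound for its kernel in terms of $n$. It is proven in
Sections~\ref{nonperfect-section} and~\ref{perfect-section}, from estimates
developed in Section~\ref{tools-section}.

\begin{theorem}\label{bound-theorem}
For a reduced faithful representation $\gamma:G\hookrightarrow\GL_n(\CC)$ of a finite
group, the kernel of $\pi$ has order at least $\lfloor n/2\rfloor$. In particular, if
$\gamma(G)\subset\SL_n(\CC)$, then
$$
|\KG|\ \ge\ \lfloor n/2\rfloor\cdot|G^{\mathsf{ab}}|.
$$
For every $n\ge2$, some subgroup of $\SL_n(\CC)$ gives equality.
\end{theorem}

The second, proven in Section~\ref{iso-section}, answers the question of \cite{BKR}.
The subgroups of special linear groups are those in (i) and (ii).

\begin{theorem}\label{iso-theorem}
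For a reduced faithful representation $\gamma$ of a finite group $G$, the map $\pi$ is an
isomorphism if and only if $\gamma(G)$ is conjugate to one of the following:
\begin{itemize}
\item[{\rm(i)}] a subgroup of $\SL_2(\CC)$;
\item[{\rm(ii)}] a subgroup of $\SO_3(\RR)$ that is dihedral of order $2m$ with $m\ge3$
odd, tetrahedral $(\AAA_4)$, or icosahedral $(\AAA_5)$;
\item[{\rm(iii)}] a subgroup of $\GL_1(\CC)$, or a dihedral subgroup of
$\mathsf O_2(\RR)$ of order $2m$ with $m\ge3$ odd.
\end{itemize}
Consequently $\KG=0$ exactly for the groups in {\rm(iii)}, the binary icosahedral group
in $\SL_2(\CC)$, and the icosahedral group in $\SO_3(\RR)$.
\end{theorem}

Section~\ref{finite-section} shows that the answer has the same shape for kernels of
any bounded order. For a dihedral or binary dihedral group, let $\rho$ be the natural
two-dimensional representation, and let $\varepsilon$ be the sign character whose kernel
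is the standard cyclic subgroup of index two.

\begin{theorem}\label{finite-theorem}
Fix an integer $B$. Over all $n$, there are up to conjugacy only finitely many finite
subgroups of $\GL_n(\CC)$ that fix no nonzero vector and have $|\ker\pi|\le B$, apart from
cyclic subgroups of $\GL_1(\CC)$ and $\SL_2(\CC)$, and dihedral and binary dihedral
groups acting by $\rho+b\varepsilon$ with $b\ge0$.
\end{theorem}

The proofs of Theorem~\ref{iso-theorem}, and of Theorem~\ref{bound-theorem} for
$G^{\mathsf{ab}}\ne1$, use only classical character theory and group theory. For perfect
groups, Theorem~\ref{bound-theorem} (and with it Theorem~\ref{finite-theorem}) relies on the
classification of finite simple groups.

The abelian subgroups of $\SL_n(\CC)$ in Theorem~\ref{iso-theorem} were determined by
Koplewitz, by counting arborescences; see \cite[Prop.~6.19]{BKR}. The tetrahedral example is
also in \cite{BKR}. Gaetz \cite{Gaetz} found a formula for $|\KG|$, which we use
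throughout. It was extended to Hopf algebras in \cite{GHR}, and restriction to subgroups
was studied in \cite{AG}. Gaetz's formula shows that if $\KG=0$, then $\chi_\gamma$ is
{\it sharp} in the sense of Cameron and Kiyota \cite{CK}. Alvis and Nozawa \cite{AN}
classified the sharp characters that take an irrational value, so for such characters the
last sentence of Theorem~\ref{iso-theorem} can also be deduced from their list. We do not
use that classification.

\section{Review of critical groups and virtual characters}
\label{review-section}

Throughout, $\gamma$ is a reduced faithful representation of a finite group $G\neq 1$ on
$V=\CC^n$. Let $R=R(G)$ be the ring of virtual characters, let $I$ be the ideal of those
of degree $0$, and put
$$
y:=n-\chi_\gamma .
$$
By faithfulness, $y$ vanishes only at the identity.

\subsection{The surjection $\pi$}
One has $\KG=I/yR$ by \cite[\S5.2]{BKR}, and \cite[Thm.~3]{Gaetz} states that
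\begin{equation}\label{order-formula}
|\KG|=\frac1{|G|}\prod_{g}y(g),
\end{equation}
where $g$ runs over representatives of the nonidentity conjugacy classes.

The determinant is a homomorphism $\det:(R,+)\to\widehat G$ that maps $I$ onto
$\widehat G$ and satisfies $\det(xx')=\det(x)^{x'(1)}\det(x')^{x(1)}$. Hence
$$
J:=\{x\in I:\det x=1\}
$$
is an ideal containing $I^2$, and $\det(yR)=\langle\det\gamma\rangle$. So $\det$ induces
the surjection $\pi$, and its kernel is $(J+yR)/yR$. Write
$$
N=N(\gamma):=|\ker\pi|=[J+yR:yR].
$$
Then $NJ\subset yR$, and the inequality in Theorem~\ref{bound-theorem} says that $n\le 2N+1$.

\begin{example}\label{dihedral-example}
Let $G$ be dihedral or binary dihedral of order $2m$, and let $\gamma=\rho+b\varepsilon$,
so $n=b+2$. On the cyclic subgroup of order $m$, the values of $y$ are $|1-\zeta|^2$ with
$\zeta^m=1$. Off that subgroup $y=2b+2$, and there are one or two classes according as $m$
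is odd or even. So \eqref{order-formula} gives
$$
|\KG|=b+1\quad(m\text{ odd}),\qquad |\KG|=4(b+1)^2\quad(m\text{ even}).
$$
Thus these families must be excluded in Theorem~\ref{finite-theorem}. For dihedral groups
and $b\in\{0,1\}$, one gets $N=1$ exactly when $m$ is odd.

If $m\ge 3$ and $n\ge3$ are odd, then $\det\gamma=1$ and $N=(n-1)/2$. If $n$ is even, the
group $\{\pm1\}\subset\SL_n(\CC)$ has $|\KG|=n$ and $N=n/2$. This proves the last sentence of
Theorem~\ref{bound-theorem}.
\end{example}

\begin{example}\label{platonic-example}
For $\AAA_4,\SSS_4,\AAA_5\subset\SO_3(\RR)$, formula \eqref{order-formula} gives
$|\KG|=3,4,1$, so $N=1,2,1$. For subgroups of $\GL_1(\CC)$ it gives $\KG=0$.
\end{example}

\subsection{Virtual characters}
We use the following standard facts; see \cite{Isaacs}.
\begin{itemize}
\item[(F1)] If $z,z'\in R(H)$ agree on $H\setminus\{1\}$, then $z(1)\equiv z'(1)\bmod |H|$.
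\item[(F2)] If $g$ has order $p^a>1$ and $\zeta$ is a primitive $p^a$-th root of unity,
then $z(g)\equiv z(1)$ modulo $1-\zeta$ for all $z\in R$.
\item[(F3)] The Adams operations $(\Psi^kz)(g):=z(g^k)$ preserve $R$. They satisfy
$\det\Psi^kz=(\det z)^k$, and $\Psi^pz\equiv z^p\bmod pR$ for primes $p$.
\item[(F4)] (Brauer) A class function lies in $R$ if its restriction to each nilpotent
subgroup is a virtual character.
\end{itemize}
By (F4), for each prime $p$ the ring $R$ contains the function $\theta_p$ that equals
$|G|_{p'}$ on $p$-elements (including $1$) and $0$ elsewhere. Here $|G|_p$ and $|G|_{p'}$
are the $p$-part and $p'$-part of $|G|$.

Finally, if $g$ normalizes a subgroup $H$, then
\begin{equation}\label{coset-average}
\frac1{|H|}\sum_{h\in H}y(gh)=n-\mathsf{tr}\bigl(g\,|\,V^H\bigr).
\end{equation}

\section{Norms and cuts}
\label{tools-section}

This section gives two ways of bounding $N$ from below by the eigenvalues of a
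single element.

\subsection{Galois averages}

\begin{definition}
A group element is {\it mixed} if its order has at least two prime divisors. A subset of
$G$ is {\it rational} if it is closed under $g\mapsto g^k$ for all $k$ prime to $|G|$.

For $g\ne1$, let $\zeta_1,\ldots,\zeta_r$ be the eigenvalues of $\gamma(g)$ other than $1$,
with multiplicity, and put $r(g):=r$. Call $g$ a {\it reflection} if $r=1$, and a
{\it rotation} if $r=2$ and $\zeta_1\zeta_2=1$. With $k$ running over
$(\ZZ/|G|\ZZ)^\times$, let $\tau(g)$ be the arithmetic mean of the $y(g^k)$, and let $\nu(g)$
be the geometric mean of the $|y(g^k)|$.
\end{definition}

With $\tau(1):=0$, the functions $y$ and $\tau$ have the same average over any rational
set. Since $V^G=0$, equation \eqref{coset-average} shows that $\tau$ has average $n$ on $G$
and average at most $n$ on any subgroup. Therefore
\begin{equation}\label{outside-average}
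\text{$\tau$ has average at least $n$ on $G\setminus H$, for every proper subgroup $H$.}
\end{equation}

Let $\tau_i$ be the arithmetic mean of the $1-\zeta_i^k$, and $\nu_i$ the geometric mean of
the $|1-\zeta_i^k|^2$, so that $\tau(g)=\sum_i\tau_i$. If $\zeta_i$ has order $m$, then
$\tau_i=1-\mu(m)/\varphi(m)$ in terms of the M\"obius and Euler functions, and the values
are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}\hline
$m$ & a prime $p$ & $p^a$, $a\ge2$ & not a prime power\\ \hline\hline
$\tau_i$ & $p/(p-1)$ & $1$ & at most $9/8$\\ \hline
$\nu_i$ & $p^{2/(p-1)}$ & $p^{2/\varphi(m)}$ & $1$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{mean-lemma}
Let $g\ne1$.
\begin{itemize}
\item[{\rm(a)}] $\nu(g)\ge\frac12\sum_i\nu_i\ge r(g)/2$.
\item[{\rm(b)}] If $y(g)$ is not real, then
$\nu(g)^2\ge\bigl(\frac12\sum_i\nu_i\bigr)^2+\frac14$.
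\item[{\rm(c)}] $\tau(g)\le\frac94\nu(g)$. If $g$ is a $p$-element, then
$\tau(g)\le2\nu(g)$ and $\tau(g)\le\frac p{p-1}r(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
The geometric mean is superadditive on tuples of nonnegative numbers. Applying this to
$|y(g)|\ge\mathrm{Re}\,y(g)=\frac12\sum_i|1-\zeta_i|^2$ gives (a). For (b), apply it also to
$|y|^2=(\mathrm{Re}\,y)^2+\frac14|y-\bar y|^2$, and note that the nonzero algebraic integer
$y(g)-\overline{y(g)}$ has norm of absolute value at least $1$. Part (c) follows from (a)
and the table, since $\tau_i\le\nu_i$ in the first two columns.
\end{proof}

\subsection{A norm inequality}
For a rational union $X$ of conjugacy classes and $x\in R$, let $\Nm_X(x)$ be the absolute
value of the product of the values of $x$ on the classes in $X$. This is an integer. If
$X$ is the smallest such set containing $g\ne 1$, and it consists of $c$ classes, then
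$\Nm_X(y)=\nu(g)^c$. Let $\MM$ be the set of mixed elements of $G$.

\begin{proposition}\label{norm-prop}
Let $X$ be a rational union of conjugacy classes, possibly empty, disjoint from
$\MM\cup\{1\}$. If $x\in J$ has no zero on $X$, then
$$
N\ \ge\ \Nm_\MM(y)\cdot\frac{\Nm_X(y)}{\Nm_X(x)} .
$$
\end{proposition}

\begin{proof}
For a rational union $Y$ of classes, let $\ida_Y\subset R$ be the ideal of virtual
characters vanishing on $Y$. The indicator function of $Y$ lies in $R\otimes\QQ$, so
$R/\ida_Y$ is a lattice whose complexification is the space of class functions on $Y$. Thus
$[R:zR+\ida_Y]=\Nm_Y(z)$ whenever $z$ has no zero on $Y$.

A maximal ideal containing $J$ contains $I$, because $I^2\subset J$. It therefore has the form
$\{z:p\mid z(1)\}$ and omits $\theta_p\in\ida_\MM$. Hence $J+\ida_\MM=R$. With
$\ida:=\ida_X\cap\ida_\MM$, it follows that $\ida_X=\ida_X(J+\ida_\MM)\subset J+\ida$. So
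$$
N\ge[J+yR+\ida:yR+\ida]=\frac{[R:yR+\ida]}{[R:J+yR+\ida]}
\ge\frac{[R:yR+\ida]}{[R:xR+\ida_X]}=\frac{\Nm_{\MM\cup X}(y)}{\Nm_X(x)}.\qedhere
$$
\end{proof}

\begin{corollary}\label{mixed-cor}
Let $g$ be mixed. If $N=1$, then $r(g)\le2$ and $\tau(g)\le9/4$. If $N\ge2$, then
$\tau(g)<N+1$.
\end{corollary}

\begin{proof}
Taking $X=\varnothing$ gives $\nu(g)^c\le N$, with $c$ as above. For $N=1$, apply
Lemma~\ref{mean-lemma}. Let $N\ge2$. If $c=1$, then $\tau(g)=\nu(g)\le N$. Otherwise
$\nu(g)\le\sqrt N$, so $\tau(g)\le\frac94\sqrt N$, which is less than $N+1$ for $N\ge3$.
For $N=2$, Lemma~\ref{mean-lemma}(a) shows that $r(g)\le2$ and that $-1$ is not an
eigenvalue. So each $\tau_i\le3/2$, with equality only for cube roots of unity. As $g$ does
not have order $3$, we get $\tau(g)<3$.
\end{proof}

\subsection{Cuts in a cyclic McKay quiver}
\label{cut-section}
The next argument is the level set argument that relates linear equivalence of divisors on
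a graph to edge connectivity; compare Baker and Norine \cite{BN}.

Let $g\ne1$ be a $p$-element, and let $\Lambda$ be the character group of
$\langle g\rangle$, so $R(\langle g\rangle)=\ZZ[\Lambda]$. The restriction of $y$ is
$y_g=\sum_{i=1}^r(1-\lambda_i)$, where $r=r(g)$ and $\lambda_i(g)=\zeta_i$. By faithfulness,
some $\lambda_i$ generates $\Lambda$. For $x=\sum_\eta x_\eta\eta\in\ZZ[\Lambda]$, let $\|x\|$
be the sum of the positive coefficients.

Suppose $x=y_gz\ne0$ with $z\in\ZZ[\Lambda]$. Then the coefficients $z_\eta$ are not all
equal. A {\it level set} of $z$ is a nonempty proper subset of $\Lambda$ of the form
$U=\{\eta:z_\eta\ge t\}$. Summing the coefficients of $x$ over $U$ gives
\begin{equation}\label{cut-inequality}
\|x\|\ \ge\ \sum_{\eta\in U}x_\eta=\sum_{i=1}^rf_i,
\qquad\text{where}\quad
f_i:=\sum_{\eta\in U}z_\eta-\sum_{\eta\in U\lambda_i^{-1}}z_\eta\ \ge\ |U\lambda_i\setminus U|.
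\end{equation}

\begin{lemma}\label{cut-lemma}
If $x=y_gz\ne0$ involves only characters $\eta$ with $\eta^p=1$, then every $f_i\ge1$.
In particular, $\|x\|\ge r(g)$.
\end{lemma}

\begin{proof}
Some $\lambda_i$ generates $\Lambda$, so $\sum_{\eta\in U}x_\eta>0$. If $U\lambda_i=U$ for some
$i$, then $U$ is a union of cosets of the subgroup of order $p$ in $\Lambda$. But $x$ is
supported on that subgroup and has degree $0$, so this would force $\sum_{\eta\in U}x_\eta=0$.
\end{proof}

\section{Groups with nontrivial abelianization}
\label{nonperfect-section}

\begin{proposition}\label{nonperfect-prop}
If $G^{\mathsf{ab}}\ne1$, then $n\le2N+1$.
\end{proposition}

\begin{proof}
Choose $\lambda\in\widehat G$ of prime order $p$, with kernel $H$. We first show that
\begin{equation}\label{tau-claim}
\tau(g)\le2N+1\quad\text{for $g\notin H$, unless $g$ is an involution and $|H|$ is odd.}
\end{equation}
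Corollary~\ref{mixed-cor} covers mixed elements, so let $g$ be a $p$-element and put $r=r(g)$.

\smallskip\noindent
{\sf Case 1: $p$ is odd.}
Here $\tau(g)\le3r/2$, so we may assume $r\ge2$. There are $\binom{r+p-2}{r-1}$ characters
that are sums of $r-1$ powers of $\lambda$, and at least a fraction $1/p$ of them have the same
determinant. The difference of two of these lies in $J$. It does not lie in $yR$, by
Lemma~\ref{cut-lemma}. Hence
$$
N\ge\frac1p\binom{r+p-2}{r-1}=\frac{(p+1)(p+2)\cdots(p+r-2)}{(r-1)!}\ge\frac{r(r+1)}6 .
$$
Since $(2r-3)(r-2)\ge0$, we get $3r/2\le r(r+1)/3+1\le2N+1$.

\smallskip\noindent
{\sf Case 2: $p=2$ and $g^2\ne1$.}
As $2-2\lambda\in J$, we have $2N(1-\lambda)\in yR$. Restricting to $\langle g\rangle$ gives
$2N(1-\lambda)=y_gz$ in $\ZZ[\Lambda]$. Then $y_g(1+\lambda)z=0$, so $(1+\lambda)z$ is a
multiple of the regular character; that is, $z_\eta+z_{\eta\lambda}$ is constant. Let $U$ be
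the set where $z_\eta$ is largest, so that $U\lambda$ is the set where it is smallest. If
$\lambda_i=\lambda$, then $f_i=|U|(\max z_\eta-\min z_\eta)$. This is at least $2$, because
the value $1$ would force $|\Lambda|=2$. With Lemma~\ref{cut-lemma} and the table, we get
$f_i\ge\tau_i$ for all $i$. So \eqref{cut-inequality} gives $2N\ge\tau(g)$.

\smallskip\noindent
{\sf Case 3: $g$ is an involution and $|H|$ is even.}
Write $2N(1-\lambda)=yz$ in $R$. Then $z$ vanishes at an involution of $H$, so
$z(g)=4N/y(g)$ is even by (F2). Hence $\tau(g)=y(g)\le2N$.

\smallskip
This proves \eqref{tau-claim}. By \eqref{outside-average}, the proposition follows unless
$p=2$ and $|H|$ is odd. In particular it holds when $|G|$ is odd.

In the remaining case, suppose $n\ge2N+2$. All involutions $t$ are conjugate, and with
$r=r(t)$ we have $\tau(t)=y(t)=2r$. By \eqref{outside-average} and \eqref{tau-claim},
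$2r\ge n$, so $r>N$.

Suppose some $g\notin H$ is not an involution. Then the same averaging gives $2r>n$, so
$r\ge3$. The element $g$ is mixed and has an involution as a power, so $\nu(g)\ge r/2>1$ and
$\Nm_\MM(y)\ge2$. Proposition~\ref{norm-prop}, for the class of $t$ and $x=2-2\lambda$, gives
$N\ge2\cdot2r/4=r$, a contradiction.

So $G\setminus H$ consists of involutions, and $H$ is abelian and inverted by $t$. Then
$\gamma$ is a sum of $a$ irreducibles of degree two and $b$ copies of $\lambda$, with
$n=2a+b$ and $r=a+b$. Put $\kappa=|H|^{-1}\prod y(h)$, the product being over the pairs
$\{h,h^{-1}\}$ in $H\setminus\{1\}$. Formula \eqref{order-formula} gives $|\KG|=r\kappa$ and
$N(\gamma|_H)=\kappa^2$. Thus $\kappa$ is a positive integer. As $r>N\ge r\kappa/2$, we have
$\kappa=1$. The odd order case, applied to the reduced part of $\gamma|_H$, gives $2a\le3$
(if $H=1$ then $a=0$). Hence $n\le r+1\le2N+1$, a contradiction.
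\end{proof}

\section{When the surjection is an isomorphism}
\label{iso-section}

In this section we assume $N=1$, that is, $J\subset yR$.

\subsection{Eigenvalues}

\begin{lemma}\label{divisibility-lemma}
\begin{itemize}
\item[{\rm(a)}] Every $g$ with $r(g)=2$ is a rotation.
\item[{\rm(b)}] If $g\ne1$ is a $p$-element, then $y(g)$ divides a power of $p$ in the ring of
algebraic integers.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the virtual character $\wedge^2\chi_\gamma-(n-1)\chi_\gamma+\binom n2$ lies in $J$,
and its value at $g$ is $(1-\zeta_1)(1-\zeta_2)$. So $y(g)$ divides this number, and
$\nu(g)\le\sqrt{\nu_1\nu_2}\le\frac12(\nu_1+\nu_2)$. By Lemma~\ref{mean-lemma}(b), $y(g)$ is
real, so $\zeta_2=\zeta_1^{-1}$ or $\zeta_2=-\zeta_1$. In the second case $y(g)=2$ divides
$1-\zeta_1^2\ne0$. Then $\zeta_1^2=-1$, and again $\zeta_2=\zeta_1^{-1}$.

For (b), let $q$ run over all primes other than $p$. The elements $|G|_{q'}-\theta_q$ of $I$
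have values at $g$ with greatest common divisor $|G|_p$. So some $x\in I$ has $x(g)=|G|_p$,
and $x^2\in J\subset yR$.
\end{proof}

By (F3), $\Psi^ky-ky\in J$. So for each integer $k$ there is $z_k\in R$ with $\Psi^ky=yz_k$.

\begin{proposition}\label{types-prop}
Let $g$ have order $m=p^a>1$. For some power $s\ge1$ of $p$, the eigenvalues
$\zeta_1,\ldots,\zeta_r$ consist of $s$ copies of one of the sets below, where $\zeta$ is a
primitive $m$-th root of unity.
\begin{center}\rm
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|c|c|}\hline
type & set & $z_{-1}(g)$ & $z_2(g)$\\ \hline\hline
I & $\{\zeta\}$ & $-\zeta^{-1}$ & $1+\zeta$\\ \hline
II & $\{\zeta,\zeta^{-1}\}$, with $m\ge3$ & $1$ & $2+\zeta+\zeta^{-1}$\\ \hline
III & $\{\zeta,\zeta^2,\ldots,\zeta^{p-1}\}$, with $m=p\ge5$ & $1$ & $1$\\ \hline
\end{tabular}
\end{center}
For each odd $p$, all nonidentity $p$-elements have the same type.
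\end{proposition}

\begin{proof}
Use the notation of Section~\ref{cut-section}. Lemma~\ref{cut-lemma} applies to
$x=\Psi^{m/p}y_g$, and $\|x\|$ is the number of $\lambda_i$ that generate $\Lambda$. So they
all do.

Suppose first that two of them satisfy $\lambda_2\ne\lambda_1^{\pm1}$, so $m\ge5$. Let
$m\nmid k$, and write $x=\Psi^ky_g=r-\sum_i\lambda_i^k$ as $y_gz$. Since $\|x\|=r$,
inequality \eqref{cut-inequality} gives $|U\lambda_i\setminus U|=1$ for every $i$ and every
level set $U$. Identify $\Lambda$ with $\ZZ/m\ZZ$ so that $\lambda_1,\lambda_2$ become $1,d$
with $2\le d\le m-2$. Then $U$ is a cyclic interval, and
$$
1=|(U+d)\setminus U|=\min(|U|,\,m-|U|,\,d,\,m-d).
$$
Hence $|U|\in\{1,m-1\}$. So, modulo the regular character, $z=\alpha\eta-\beta\eta'$ with
integers $\alpha,\beta\ge0$ and $\eta\ne\eta'$. If $\beta>0$, the coefficient of $\eta'$ in $x$
is at most $-r$, so all $\lambda_i^k$ are equal. If $\beta=0$, comparing positive coefficients
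gives $\Psi^ky_g=y_g$.

For $k$ prime to $p$, the first alternative is impossible. So all generators of $\Lambda$ occur
with the same multiplicity $s$. If $m>p$, then for $k=p$ the second alternative is impossible,
and the first forces $\varphi(m/p)=1$, contrary to $m\ge5$. So $m=p$ and $y(g)=sp$. By
Lemma~\ref{divisibility-lemma}(b), $g$ has type III.

Now suppose that all $\zeta_i$ lie in $\{\zeta,\zeta^{-1}\}$. If $m=2$, then $y(g)=2r$, so $g$
has type I. Otherwise let the multiplicities be $su$ and $sv$, with $u,v\ge0$ coprime. Replacing
$g$ by a power, assume $m=p$ is odd or $m=4$. Then $y(g)=s(1-\zeta)(u-v\zeta^{-1})$ divides a
power of $p$. So $s$ is a power of $p$, and so is the norm of $u-v\zeta^{-1}$, which is
$u^{p-1}+u^{p-2}v+\cdots+v^{p-1}$ or $u^2+v^2$ respectively. For coprime $u,v$ these numbers
are never divisible by $p^2$. The norm is thus at most $p$, which forces $u,v\le1$.

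The last two columns come from $z_k(g)=y(g^k)/y(g)$. By (F2), an element of type I, II or III
makes $(z_{-1}(1),z_2(1))$ congruent modulo $p$ to $(-1,2)$, $(1,4)$ or $(1,1)$ respectively.
This gives the final assertion.
\end{proof}

\subsection{Perfect groups}
Assume in this subsection that $G$ is perfect, so that $I=J=yR$ and $\KG=0$. There are no
reflections. By Corollary~\ref{mixed-cor} and Lemma~\ref{divisibility-lemma}(a), all mixed
elements are rotations. Also $\Nm_\MM(y)=1$, so \eqref{order-formula} and
Lemma~\ref{divisibility-lemma}(b) give
\begin{equation}\label{p-product}
\prod_g y(g)=|G|_p ,
\end{equation}
where $g$ runs over representatives of the classes of nonidentity $p$-elements.

\begin{proposition}\label{dichotomy-prop}
Let $p$ divide $|G|$. Then $y$ takes distinct values on distinct classes of $p$-elements.
Moreover, the nonidentity $p$-elements either are all rotations or form a single class.
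\end{proposition}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup, of exponent $q$. Let $\mathcal O$ be the $\ZZ_{(p)}$-span of
the restrictions of characters to the set of $p$-elements. From $R=\ZZ+yR$ we get
$R=\sum_{j<q}\ZZ y^j+y^qR$. By (F3), $y^q\equiv\Psi^qy\bmod pR$, and $\Psi^qy$ vanishes on
$p$-elements. By Nakayama's lemma, $\mathcal O$ is spanned by $1,y,\ldots,y^{q-1}$. So $y$
separates the classes of $p$-elements, and there are at most $q$ such classes, counting the
identity.

\smallskip\noindent
{\sf Case 1: $p=2$.}
If $q=2$ there is a single nonidentity class, so let $g$ have order $4$. As $G$ is perfect,
$P$ is not cyclic, and so it contains a Klein four-group or a quaternion group. Either way,
$y$ is real on some subgroup of order $4$, and (F1) gives $z_{-1}(1)\equiv1\bmod4$. If $g$ had
type I, then $z_{-1}$ would agree with $-\lambda_1^{-1}$ on $\langle g\rangle\setminus\{1\}$,
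giving $z_{-1}(1)\equiv-1\bmod4$. So $g$ has type II, with $y(g)=2s$, $y(g^2)=4s$ and $z_2(g)=2$.

Write $z_2=F(y)$ in $\mathcal O$, with $F$ a polynomial over $\ZZ_{(2)}$. As $t$ runs over the
classes of involutions, the $y(t)$ are distinct even integers, and they are roots of $F$. Hence
$\prod_t(2s-y(t))$ divides $F(2s)=2$ in $\ZZ_{(2)}$. It follows that all involutions are
conjugate to $g^2$, and that $s=1$. So $r(t)=2$ for every involution $t$. By
Proposition~\ref{types-prop}, every nonidentity $2$-element then has $r=2$, and so is a rotation.

\smallskip\noindent
{\sf Case 2: $p$ is odd and $P$ is cyclic.}
In type III, $y$ is constant on $P\setminus\{1\}$, so there is a single class. In types I and
II, the distinct values of $y$ on $P\setminus\{1\}$ have product $s^c|P|$, where $c$ is their
number. By \eqref{p-product}, $s=1$, so the nonidentity $p$-elements are rotations.

\smallskip\noindent
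{\sf Case 3: $p$ is odd and $P$ is not cyclic.}
Then $P$ has a subgroup $A\cong(\ZZ/p\ZZ)^2$. Suppose the common type is I or II. Put $e=1$ or
$2$ accordingly, and $w=z_2-e$. On the nonidentity elements of any subgroup of order $p$, the
function $w$ agrees with a sum of $e$ distinct nontrivial linear characters. The sums of $w$
and $|w|^2$ over $A$ are divisible by $p^2$, so
$$
w(1)-(p+1)e\equiv0,\qquad w(1)^2+(p+1)(pe-e^2)\equiv0\pmod{p^2}.
$$
Eliminating $w(1)$ gives $p\mid e(e+1)$. So $p=3$, $e=2$ and $w(1)\equiv8\bmod9$. An element of
order $9$ would give $w(1)\equiv2\bmod9$ by (F1), so there is none.

Thus, whatever the type, $P$ has exponent $p$, and the values of $y$ on $P\setminus\{1\}$ are
powers $p^{a_1}<\cdots<p^{a_k}$ of $p$. By \eqref{p-product}, their product is $|P|$. We must
show that $k=1$. Call $g\in P$ {\it short} if $y(g)=p^{a_1}$.

If $g,g'$ are short and commute, then all nonidentity elements of $A'=\langle g,g'\rangle$ are
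short. To see this we may assume $|A'|=p^2$. Let $Y$ be the largest value of $y$ on $A'$,
attained on a subgroup $L$ of order $p$. By \eqref{coset-average}, the average of $y$ over $L$
is at most its average over $A'$. Therefore
$$
\frac{p-1}p\,Y\le\frac{p-1}{p^2}\bigl((p-1)Y+2p^{a_1}\bigr).
$$
So $Y\le2p^{a_1}$, and hence $Y=p^{a_1}$.

Choose a short $g$ in the earliest possible term of the upper central series of $P$. If $g$
were not central, some $h\in P\setminus C_P(g)$ would normalize $C_P(g)$. Then $h^{-1}gh$
would commute with $g$, and $g^{-1}h^{-1}gh$ would be a short element in an earlier term. So
$g$ is central in $P$.

The virtual character $x=\theta_p\,y\prod_{i\ge2}(y-p^{a_i})$ is supported on the class of $g$.
So $x(g)/|C_G(g)|=\langle x,\mathbf 1_G\rangle$ is an integer, and $|P|$ divides $x(g)$. The
$p$-part of $x(g)$ is $p^{ka_1}$. Hence $a_1+\cdots+a_k\le ka_1$, and $k=1$.
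\end{proof}

\begin{corollary}\label{perfect-three-cor}
If $G$ is perfect and $N=1$, then $n\le3$.
\end{corollary}

\begin{proof}
Call a prime $p$ {\it exceptional} if some $p$-element $g\ne1$ is not a rotation. Such a $g$
represents the only nonidentity class of $p$-elements. So it has order $p$, it is central in a
Sylow $p$-subgroup, and $\tau(g)=y(g)=|G|_p$ by \eqref{p-product}. The table of the $\tau_i$
gives $r(g)=\varphi(|G|_p)$, and this exceeds $2$, so
\begin{equation}\label{phi-bound}
4\le\varphi(|G|_p)\le n .
\end{equation}
Nonidentity powers of mixed elements are rotations, so $C_G(g)$ is a $p$-group and has order
$|G|_p$. Hence the class of $g$ contributes exactly $1$ to the average $n$ of $\tau$ over $G$.

All other nonidentity elements are rotations. A rotation has $\tau=4$ if its order is $2$,
$\tau=3$ if its order is $3$, and $\tau\le5/2$ otherwise. By Proposition~\ref{dichotomy-prop},
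the rotations of order $2$ form at most one class, as do those of order $3$. Their densities
are at most $1/4$ and $1/3$, since a Sylow $2$-subgroup cannot have order $2$. If there are $u$
exceptional primes, and $\sigma$ is the sum of $1/|G|_p$ over them, then
\begin{equation}\label{class-count}
n\le u+\tfrac52(1-\sigma)+\tfrac38+\tfrac16 .
\end{equation}
In particular $n\le u+3$, and it remains to exclude $u\ge1$.

If $u\ge5$, some exceptional prime is at least $2u+1$, and \eqref{phi-bound} gives the
contradiction $2u\le u+3$. So $n\le7$, and $|G|_p\in\{5,7,8,9\}$ for exceptional $p$. If
$u\ge1$, then $\sigma\ge1/9$, and \eqref{class-count} improves to $n\le u+2$. By
\eqref{phi-bound}, $u\ge2$. The primes $2$ and $5$ are not both exceptional, because an element
of order $5$ conjugate to its square yields an element of order $4$. So $u\le3$, and one of the
values $7,9$ occurs. Then $6\le n\le u+2\le5$, which is absurd.
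\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{iso-theorem}]
The listed groups have $N=1$, by \cite[Thm.~1.4]{BKR} and Examples~\ref{dihedral-example}
and~\ref{platonic-example}. Conversely, let $N=1$. By Proposition~\ref{nonperfect-prop} and
Corollary~\ref{perfect-three-cor}, $n\le3$. The case $n=1$ is in (iii).

\smallskip\noindent
{\sf The case $n=2$.}
Let $H=\ker(\det\gamma)$, and assume $H\ne G$. By Lemma~\ref{divisibility-lemma}(a),
$G\setminus H$ consists of reflections. If $H=1$, then $G$ is generated by one reflection and
fixes a nonzero vector. So $H\ne1$ and $V^H=0$. For $g\notin H$, every element of $gH$ has trace
$1+\det\gamma(g)$, and \eqref{coset-average} shows that this is $0$. So $H$ has index $2$ and
$G\setminus H$ consists of involutions. Then $H$ is an abelian subgroup of $\SL_2(\CC)$, hence
cyclic, and $G$ is dihedral acting by $\rho$. By Example~\ref{dihedral-example}, $|H|$ is odd.

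\smallskip\noindent
{\sf The case $n=3$.}
Suppose $r(g)=3$ for some $g$. By Corollary~\ref{mixed-cor} and Proposition~\ref{types-prop},
$g$ is a scalar $3$-element, of type I. Its product with an element of prime order other than $3$
would be mixed with $r=3$, so $G$ is a $3$-group. Let $\lambda\in\widehat G$ have order $3$.
Lemma~\ref{cut-lemma}, applied to $(1-\lambda)^2\in yR$, shows that all elements outside
$\ker\lambda$ have $r\le2$. They have type I, so they are reflections. But reflections have
$\tau\le2$, contrary to \eqref{outside-average}.

So every $g\ne1$ is a reflection or a rotation. By \eqref{outside-average} again,
$\ker(\det\gamma)$ cannot be proper. Thus all $g\ne1$ are rotations, and $\chi_\gamma$ is real.
A symplectic irreducible summand would have degree $2$ and determinant $1$, leaving a trivial
summand. So $\gamma(G)$ is conjugate to a subgroup of $\SO_3(\RR)$ fixing no nonzero vector,
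that is, to a dihedral group acting by $\rho+\varepsilon$, or to $\AAA_4$, $\SSS_4$ or $\AAA_5$.
Examples~\ref{dihedral-example} and~\ref{platonic-example} leave the groups in (ii).

\smallskip
Finally, $\KG=0$ if and only if $N=1$ and $\det\gamma$ generates $\widehat G$. This selects the
groups in the last sentence of the theorem.
\end{proof}

\section{The bound for perfect groups}
\label{perfect-section}

Here we complete the proof of Theorem~\ref{bound-theorem}. By
Proposition~\ref{nonperfect-prop} and Corollary~\ref{perfect-three-cor}, a counterexample has
$G$ perfect, $N\ge2$ and $n\ge2N+2\ge6$. We assume this throughout the section.
Corollary~\ref{mixed-cor} then gives
\begin{equation}\label{mixed-small}
\tau(g)<n/2\quad\text{for every mixed }g\in G .
\end{equation}
Fix a nonabelian simple quotient $S=G/M$, and let $d$ be the least degree of a nontrivial
irreducible character of $S$. We rule out every possibility for $S$.

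\subsection{Two averaging arguments}

\begin{lemma}\label{generation-lemma}
The group $S$ is not generated by two subgroups $Q_1,Q_2$ such that both $N_S(Q_i)/Q_i$ contain
mixed elements.
\end{lemma}

\begin{proof}
Otherwise their preimages generate $G$, so one preimage $Q$ has $\dim V^Q\le n/2$. Let $gQ$ be a
mixed element of $N_G(Q)/Q$. The union of the cosets $g^kQ$, for $k$ prime to $|G|$, is a
rational set of mixed elements. By \eqref{coset-average}, $\tau$ has average at least $n/2$ on
it, contrary to \eqref{mixed-small}.
\end{proof}

For a nonempty rational subset $X\subset S$, let $\alpha(X)$ be the least $\alpha\ge0$ such that
every nontrivial irreducible character $\psi$ of $S$ has average at most $\alpha\psi(1)$ on $X$.

\begin{lemma}\label{density-lemma}
Some $g\in G$ with image in $X$ has $\tau(g)\ge(1-\alpha(X))n$. If $X$ has density
$\delta=|X|/|S|$, then $\alpha(X)\le\sqrt{\delta^{-1}-1}\,/\,d$.
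\end{lemma}

\begin{proof}
An irreducible character of $G$ that does not come from $S$ sums to zero on each coset of $M$.
So $\chi_\gamma$ has average at most $\alpha(X)n$ on the preimage of $X$, which proves the first
claim. For the second, the average of $\psi$ on $X$ is
$\delta^{-1}\langle\psi,\mathbf 1_X-\delta\rangle$, and $\mathbf 1_X-\delta$ has norm
$\sqrt{\delta(1-\delta)}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Simple quotients with mixed elements}

\begin{proposition}\label{no-mixed-prop}
The group $S$ has no mixed element.
\end{proposition}

\begin{proof}
Suppose it has one. By the classification, $S$ is alternating, of Lie type, the Tits group, or
sporadic. We refer to \cite{GLS} for groups of Lie type, and to \cite{Atlas} for the character
degrees and centralizer orders of individual groups. The groups $\AAA_5$, $\AAA_6$,
$\PSL_3(4)$ and $\PSL_2(q)$ with $q\le9$ have no mixed elements, so they do not arise.

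\smallskip\noindent
{\sf Groups excluded by Lemma~\ref{generation-lemma}.}
For $m\ge11$, the group $\AAA_m$ is generated by the alternating groups $Q_1,Q_2$ on the first
and last $m-5$ letters, and $N_S(Q_i)/Q_i\cong\SSS_5$ has an element of order $6$.

Let $S=L/Z$, with $L$ a universal group of Lie type in characteristic $p$ and $Z$ its center.
Let $L_0$ be a Levi complement in a proper parabolic subgroup. The unipotent radicals of this
parabolic subgroup and its opposite generate a normal subgroup of $L$, so their images generate
$S$. Both images are normalized by $L_0/Z$ and meet it trivially. So Lemma~\ref{generation-lemma}
excludes $S$ as soon as some $L_0/Z$ has a mixed element.

If the $BN$-pair has rank at least $3$, take $L_0$ corresponding to two nonadjacent nodes. The
two rank one subgroups commute. The product of an element of order $p$ in the image of one and a
nonidentity $p'$-element in the image of the other is mixed.

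In rank $2$, it suffices that a maximal Levi subgroup have a central $p'$-subgroup larger than
$Z$, since one can then multiply by a unipotent element. Such subgroups exist with these orders.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
$L$ & order of a central subgroup of $L_0$ & $|Z|$\\ \hline\hline
$\SL_3(q)$, $q\ne2,4$ & $q-1$ & $(3,q-1)$\\ \hline
$\mathsf{Sp}_4(q)$, $q\ge3$ & $(q-1)(2,q-1)$ & $(2,q-1)$\\ \hline
$\SU_m(q)$, $m=4,5$ & $q^2-1$ & $(m,q+1)$\\ \hline
$\mathsf G_2(q)$, ${}^2\mathsf F_4(q)$, $q\ge3$ & $q-1$ & $1$\\ \hline
${}^3\mathsf D_4(q)$ & $q^3-1$ & $1$\\ \hline
\end{tabular}
\end{center}

In rank $1$, the group $L_0/Z$ is cyclic. For ${}^2\mathsf G_2(q)$ with $q\ge27$, its order
$q-1$ is twice an odd number greater than $1$. For $\PSU_3(q)$ with $q\ge4$ and $q\ne5$, its order
is the product of $q-1$ and $(q+1)/(3,q+1)$. These factors exceed $2$ and have greatest common
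divisor at most $2$. In both cases a generator is mixed.

\smallskip\noindent
{\sf Groups excluded by Lemma~\ref{density-lemma}.}
There remain $\AAA_7,\ldots,\AAA_{10}$, $\PSL_2(q)$ with $q\ge11$, $\Sz(q)$, $\PSU_3(3)$,
$\PSU_3(5)$, the Tits group and the sporadic groups. By \eqref{mixed-small}, it suffices to find
a rational set $X$ of mixed elements with $\alpha(X)\le1/2$. The set of all mixed elements works
if its density satisfies $\delta^{-1}-1\le d^2/4$. Note that $\delta^{-1}\le|C_S(g)|$ for every
mixed $g$.

In $\AAA_7$, let $X$ be the class of cycle type $(3,2,2)$, with centralizer order $12$. The
character of degree $6$ has value $-1$ there. The other nontrivial characters have degree at
least $10$ and values at most $\sqrt{11}$.

In $\AAA_8,\AAA_9,\AAA_{10}$ one has $d\ge7$, and the cycle types $(5,3)$, $(5,3,1)$, $(7,3)$
give $\delta\ge2/21$. In $\PSU_3(3)$ one has $d=6$, and the elements of order $12$ give
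$\delta\ge1/6$.

In $\PSL_2(q)$ with $q\ge11$, one has $d\ge(q-1)/(2,q-1)\ge5$. A mixed element has centralizer
order at most $(q+1)/(2,q-1)\le d+2$, and $d+1\le d^2/4$.

In the other groups, $d\ge8$ and some mixed element has centralizer order at most
$2d\le d^2/4$. For $\Sz(q)$ this holds because $d=(q-1)\sqrt{q/2}$, while mixed elements have
centralizer order at most $q+\sqrt{2q}+1$ \cite{Suzuki}. For the rest, the table gives the order
of such an element, with $d$ in parentheses. Each of these elements generates its centralizer,
except in $M_{22}$, where the centralizer has order $12$.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}\hline
order & groups\\ \hline\hline
$6$ & $M_{11}\,(10)$, $M_{22}\,(21)$\\ \hline
$10$ & $M_{12}\,(11)$, $\PSU_3(5)\,(20)$, ${}^2\mathsf F_4(2)'\,(26)$\\ \hline
$15$ & $J_2\,(14)$, $M_{23}\,(22)$, $HS\,(22)$, $M_{24}\,(23)$, $He\,(51)$, $J_1\,(56)$,
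       $J_3\,(85)$, $Ru\,(378)$\\ \hline
$21$ & $Co_3\,(23)$, $Fi_{22}\,(78)$, $HN\,(133)$, $Suz\,(143)$\\ \hline
$28$ & $Co_2\,(23)$, $O'N\,(10944)$\\ \hline
$35$ & $Co_1\,(276)$, $Fi_{23}\,(782)$, $J_4\,(1333)$, $Fi_{24}'\,(8671)$\\ \hline
$14,33,39,55,87$ & $McL\,(22)$, $Ly\,(2480)$, $Th\,(248)$, $\mathbb B\,(4371)$,
       $\mathbb M\,(196883)$, respectively\\ \hline
\end{tabular}
\end{center}
Every case contradicts \eqref{mixed-small}.
\end{proof}

\subsection{Simple quotients without mixed elements}
Suzuki \cite{Suzuki} proved that the nonabelian simple groups with no mixed element are
$$
\AAA_5,\ \AAA_6,\ \PSL_3(4),\ \PSL_2(8),\ \Sz(8),\ \Sz(32),\ \PSL_2(7),\ \PSL_2(17);
$$
see also \cite[Thm.~3.2]{SY}.

\begin{proof}[Proof of Theorem~\ref{bound-theorem}]
By Proposition~\ref{no-mixed-prop}, $S$ is one of these eight groups. Take
$p=5,5,5,7,7,31,7,3$ respectively. A Sylow $p$-subgroup $P$ of $S$ is cyclic. Let $\lambda$
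generate its character group, and let $X$ be the set of conjugates of generators of $P$.

Let $W$ be a character of $P$ invariant under $N_S(P)$. As $P$ is abelian, $N_S(P)$ controls
conjugacy in $P$. So $W-W(1)$ extends to a class function $x_W$ on $S$ that vanishes off the
$p$-elements. All nilpotent subgroups of $S$ have prime power order, so $x_W$ is a virtual
character by (F4). We regard it as an element of $I=J$.

Suppose $|P|=p$, and let $e=|N_S(P):P|$. In the seven groups concerned, $N_S(P)$ has at least two
orbits on the nontrivial characters of $P$, each of size $e$. Let $W_1,W_2$ be two orbit sums.
For a $p$-element $g\in G$ with image in $X$, put $j=\lceil r(g)/e\rceil$. The characters
$W=aW_1+bW_2$ with $a,b\ge0$ and $a+b<j$ have degree less than $r(g)$. By Lemma~\ref{cut-lemma},
the corresponding $x_W$ are distinct modulo $yR$. With Lemma~\ref{mean-lemma}(c), this gives
\begin{equation}\label{j-bounds}
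2N\ge j(j+1),\qquad\tau(g)\le\frac{p}{p-1}\,ej .
\end{equation}
In each case below we find $g$ over $X$ with $\tau(g)\ge5n/6$. By \eqref{mixed-small}, this $g$
is a $p$-element.

\smallskip\noindent
{\sf The first six groups.}
Here $|P|=p\ge5$, $e=2$, and $X$ has density $(p-1)/2p$. One has $\alpha(X)\le1/6$. For $\AAA_5$
and $\AAA_6$, the only positive averages of nontrivial irreducible characters on $X$ equal $1/2$,
and occur in degrees $3$ and $8$. For the other four groups use Lemma~\ref{density-lemma}, with
$d=20,7,14,124$. So some $g$ has $5n/6\le\tau(g)\le5j/2$. Then $n\le3j\le j(j+1)+1\le2N+1$, a
contradiction.

\smallskip\noindent
{\sf The group $\PSL_2(7)$.}
Here $e=3$. The only nontrivial irreducible character with positive average on $X$ is the one of
degree $8$, whose value there is $1$. Let $u\le n/8$ be its multiplicity in $\gamma$. As in
Lemma~\ref{density-lemma}, some $g$ has $n-u\le\tau(g)\le7j/2$. Therefore
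$$
\max\bigl(6,\ j(j+1)+2\bigr)\le n\le4j .
$$
This forces $j=2$, $n=8$ and $u=1$. So $G=S$ and $\gamma$ is irreducible of degree $8$. But then
\eqref{order-formula} gives $N=8\cdot9\cdot8\cdot7\cdot7/168=168$, a contradiction.

\smallskip\noindent
{\sf The group $\PSL_2(17)$.}
Here $|P|=9$, its normalizer is dihedral, and $X$ consists of three classes with total density
$1/3$. As $d=9$, we have $\alpha(X)\le\sqrt2/9<1/6$. So some $g$ has
$\nu(g)\ge\tau(g)/2\ge5n/12$. Let $x=x_{\lambda+\lambda^{-1}}$. The numbers $|x(g^k)|$ have
geometric mean $3^{1/3}$. The smallest rational union of classes containing $g$ has $c\ge3$
classes. Since $n\ge6$, Proposition~\ref{norm-prop} gives
$$
N\ge\left(\frac{5n}{12\cdot3^{1/3}}\right)^c\ge\frac13\left(\frac{5n}{12}\right)^3>\frac n2 .
$$
This last contradiction proves the inequality. Its sharpness was shown in
Example~\ref{dihedral-example}.
\end{proof}

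\section{Kernels of bounded order}
\label{finite-section}

\begin{proof}[Proof of Theorem~\ref{finite-theorem}]
Let $N\le B$, and identify $G$ with $\gamma(G)$. By Theorem~\ref{bound-theorem}, $n\le2B+1$. It
suffices to show that $G$ lies in one of the listed families when $|G|$ is large in terms of $B$.
All bounds below depend only on $B$.

Call $g\ne1$ {\it generic} if it is neither a reflection nor a rotation. Every $g\ne1$ has
$\nu(g)\ge1$, as $y(g)$ is a nonzero algebraic integer. A generic $g$ has $\nu(g)\ge\sqrt5/2$.
This follows from Lemma~\ref{mean-lemma}(a,b) unless $r(g)=2$ and $y(g)$ is real, and in that
case $y(g)=2$. By \eqref{order-formula}, the product of the $\nu(g)$ over the nonidentity classes
is $|G||\KG|\le B|G|^2$. Hence
\begin{equation}\label{few-generic}
\text{$G$ has $O(\log|G|)$ generic classes.}
\end{equation}

By Jordan's theorem \cite[Thm.~14.12]{Isaacs}, $G$ has an abelian subgroup $A$ of bounded index,
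which we take to be diagonal. Elements of $A$ have boundedly many conjugates, so all but
$O(\log|G|)$ of them are reflections or rotations. After permuting coordinates, it follows that
$T=G\cap\TT$ has bounded index in $G$, where $\TT$ is one of the tori
$$
\{\mathsf{diag}(t,1,\ldots,1)\},\qquad\{\mathsf{diag}(t,t^{-1},1,\ldots,1)\}.
$$
The intersection of the conjugates of $T$ also has bounded index, so it is generated by an
element $t_0$ of order at least $3$. Comparing eigenvalues, every conjugate of $t_0$ is
$t_0^{\pm1}$, and is $t_0$ itself for the first torus. So $H=C_G(t_0)$ has index at most $2$,
and it centralizes $\TT$.

Suppose $h\in H\setminus T$. Diagonalizing $h$ together with $\TT$ shows that at most two elements
of $hT$ fail to be generic. Each element of $hT$ is centralized by $T$, so it has boundedly many
conjugates. This contradicts \eqref{few-generic} for large $|G|$. Thus $H=T$.

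If $G=T$, then $G$ is cyclic in $\GL_1(\CC)$ or $\SL_2(\CC)$, because $V^G=0$. Otherwise $\TT$ is
the second torus, and any $g\notin T$ inverts $T$. The element $g^2\in T$ commutes with $g$, so it
has order at most $2$. Hence $G$ is dihedral or binary dihedral. It acts by $\rho$ on the first
two coordinates. On the others it acts through $G/T$ with no nonzero fixed vector, that is, by a
multiple of $\varepsilon$.
\end{proof}

\end{document}
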